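\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ed}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\ethb}{\bar{\eth}}
\newcommand{\Nab}{\boldsymbol{\nabla}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Pin}{P^{\mathrm{in}}}
\newcommand{\Pout}{P^{\mathrm{out}}}
\newcommand{\pin}{p_{\mathrm{in}}}
\newcommand{\pout}{p_{\mathrm{out}}}
\newcommand{\im}{\operatorname{Im}}

\title{Graviton emission and the absorptive part\\ of the black hole eikonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the leading correction due to graviton emission to eikonal scattering on the Schwarzschild horizon. The ladder diagrams are known to sum to a pure phase for any number of ingoing and outgoing particles. We go beyond the ladder by solving Einstein's equations at second order for two colliding Dray--'t~Hooft shockwaves with arbitrary profiles, without a near-horizon or large angular momentum approximation. The collision leaves a static tidal field in the interior, which we obtain in closed form. Its source is an explicit vertex on the bifurcation sphere, the horizon counterpart of Lipatov's vertex. Gravitons are emitted with a flat rapidity spectrum, and the eikonal acquires an imaginary part of order $G_N^3 s^2\log(sR^2)/R^2$, where $R$ is the Schwarzschild radius. For point particles its coefficient is finite and strictly positive at every non-zero separation. At small separations $b$ we recover the H-diagram of flat space, with its infrared divergence replaced by $\log(2R/b)-5/12$. Up to logarithms, the absorption becomes of order one at $\sqrt{s}\sim\sqrt{M_{Pl}M_{BH}}$, which limits from above the energies at which the amplitude is a pure phase.
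\end{abstract}

\tableofcontents

\section{Introduction and summary of results}

A particle falling into a black hole displaces the outgoing particles that it meets on the horizon \cite{DtH}, and 't~Hooft proposed to build a scattering matrix from this displacement \cite{tHooft}. Gaddam and Groenenboom turned the proposal into a calculation in field theory \cite{GG} (see also \cite{GGtH}). They summed the ladder diagrams of graviton exchange near the horizon and found a pure phase, in the regime $\sqrt{s}\gg\gamma M_{Pl}$. Here $\gamma=\kappa/R\sim M_{Pl}/M_{BH}$ and $\kappa^2=8\pi G_N$. Groenenboom has since included all couplings between partial waves and any number of particles \cite{Groenenboom}. For distributions $\Pin(\Omega)$ and $\Pout(\Omega)$ of null momentum on the horizon, the elastic amplitude is $e^{i\chi_0}$ with\footnote{Reference \cite{GG} finds $\ell^2+\ell+2$ in one near-horizon approximation and $\ell^2+\ell+1$ in another. Einstein's equations, which we use without either approximation, give the latter. So does \cite{Groenenboom}.}
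\begin{equation}\label{eq:chi0}
\chi_0=\kappa^2\sum_{\ell,m}\frac{\Pin_{\ell m}\Pout_{\ell m}}{\ell^2+\ell+1}\,.
\end{equation}

Every graviton in a ladder is exchanged, and none is emitted. In flat space, emission is the first classical effect that the ladder misses. Two exchanged gravitons fuse into a real one through Lipatov's vertex \cite{Lipatov}, and the square of this process is the H-diagram of Amati, Ciafaloni and Veneziano (ACV) \cite{ACV90,ACV07}. The vertex can be extracted from the classical collision of two shockwaves \cite{RV}, and its iterations are under active study \cite{Alessio}.

Less is known on the horizon. The inelastic amplitudes of \cite{GG2N} describe the production of scalars, and graviton self-interactions are listed as an open problem in \cite{Toolbox}. Dutta has derived a cubic coupling for the non-radiative longitudinal mode, in a soft near-horizon truncation \cite{Dutta}. Shenker and Stanford estimated the parametric size of graviton production in their study of scrambling \cite{SS}, and Haehl and Zhao studied the geometry left by colliding localised shocks \cite{HZ}. To our knowledge, neither the emission vertex of the physical graviton nor the resulting absorption has been computed on a Schwarzschild horizon. The obstacle is that a graviton of low angular momentum has a wavelength of order $R$, so that the curvature cannot be neglected.

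In this article we compute both. Let $f$ and $g$ be the displacements caused by the ingoing and the outgoing matter. With $\Delta$ the Laplacian on the unit sphere, they obey
\begin{equation}\label{eq:shock}
Lf=\kappa^2\Pin\,,\qquad Lg=\kappa^2\Pout\,,\qquad L:=1-\Delta\,.
\end{equation}
We show that the radiation produced at order $fg$ has a source localised on the bifurcation sphere, with angular dependence
\begin{equation}\label{eq:vertex}
\cV=\frac12\Big(Lf\,Lg-\eth^2f\,\ethb^2g-6\,\eth f\,\ethb g-3fg\Big)\,,
\end{equation}
where $\eth$ is the spin-raising operator on the sphere. The real part of $\cV$ emits gravitons of even parity, and the imaginary part those of odd parity. The elastic amplitude $e^{i\chi}$ is then no longer a phase. Our main result is that, at order $G_N^3$ and to leading logarithmic accuracy,
\begin{equation}\label{eq:main}
\boxed{\;\im\chi=\frac{\log(sR^2)}{\pi\kappa^2R^2}\sum_{\ell\geq2}\sum_m\frac{|\cV_{\ell m}|^2}{(\ell-1)\ell(\ell+1)(\ell+2)}\;}
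\end{equation}
where $s=\pin\pout$ is the product of the single-particle momenta, as in \cite{GG}. The formula holds for arbitrary distributions, and is exact in the angular momenta and in the background curvature. For two point particles separated by an angle $\beta$ it becomes
\begin{equation}\label{eq:mainpoint}
\im\chi=\frac{\gamma^2}{4\pi}\,(\kappa^2s)^2\,W(\beta)\log(sR^2)\,,
\end{equation}
where $W$ is the integral over the sphere of the squared modulus of the explicit function \eqref{eq:sigmapoint}. We show that $0<W(\beta)<\infty$ for $0<\beta\leq\pi$. In the flat limit, \eqref{eq:main} reproduces the result of ACV, including its normalisation.

The classical part of the calculation is exact at order $fg$. The quantum part is a tree-level calculation of the emission amplitude, of the same kind as in flat space. We do not compute the constant that accompanies the logarithm, or the real part of $\chi$ at this order.

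\paragraph{Organisation of the paper} Section \ref{sec:review} fixes conventions and recalls the H-diagram. In Section \ref{sec:collision} we formulate the collision as a characteristic problem, and reduce its second order solution to data on one sphere. Section \ref{sec:vertex} contains the vertex and the interior field. We quantise the emitted radiation and derive \eqref{eq:main} and \eqref{eq:mainpoint} in Section \ref{sec:amplitudes}, and discuss the consequences in Section \ref{sec:discussion}. The appendices contain the calculations on the sphere.

\section{A review of the eikonal and of its correction in flat space}\label{sec:review}

\subsection{Shockwaves on the horizon}

We use the Kruskal--Szekeres coordinates of \cite{GG}, with $\hbar=1$:
\begin{equation}\label{eq:metric}
\ed s^2=-2A\,\ed x\,\ed y+r^2\Omega_{AB}\,\ed\theta^A\ed\theta^B\,,\qquad
A=\frac Rr\,e^{1-r/R}\,,\qquad xy=2R^2\Big(1-\frac rR\Big)e^{r/R-1}\,.
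\end{equation}
The future interior is $x,y>0$. Time translations act as the boosts $(x,y)\to(ax,y/a)$, which fix the bifurcation sphere $x=y=0$.

Capital indices, $\nabla_A$ and $\epsilon_{AB}$ refer to the unit sphere. We write $f_A=\nabla_Af$ and $f_{AB}=\nabla_A\nabla_Bf$, denote the trace-free part by $\hat f_{AB}$, and set $\{f,g\}=\epsilon^{AB}f_Ag_B$. The harmonics $Y_{\ell m}$ are real and orthonormal, and
\begin{equation}
\Lambda:=\ell(\ell+1)\,,\qquad D_\ell:=\Lambda(\Lambda-2)=(\ell-1)\ell(\ell+1)(\ell+2)\,.
\end{equation}
On scalars, $\eth=\p_\theta+i\csc\theta\,\p_\varphi$, and we have the standard identities
\begin{equation}\label{eq:eth}
\begin{gathered}
\eth f\,\ethb g=f_Ag^A-i\{f,g\}\,,\qquad
\eth^2f\,\ethb^2g=2\hat f_{AB}\hat g^{AB}-2i\,\epsilon^{AB}\hat f_{AC}\,\hat g_B{}^C\,,\\
\eth\ethb g=\Delta g\,,\qquad \eth\ethb^2g=\ethb(\Delta+2)g\,.
\end{gathered}
\end{equation}

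The ingoing matter is a shell of null dust with $T_{xx}=R^{-2}\Pin(\Omega)\delta(x)$. Its exact gravitational field is Schwarzschild on both sides of $x=0$, with the point $(y,\Omega)$ on the past side glued to $(y+f(\Omega),\Omega)$ on the future side \cite{DtH}. The outgoing matter has $T_{yy}=R^{-2}\Pout(\Omega)\delta(y)$, and shifts $x$ by $g(\Omega)$. The profiles obey \eqref{eq:shock}, so the phase \eqref{eq:chi0} can be written as
\begin{equation}\label{eq:chi0b}
\chi_0=\frac1{\kappa^2}\int\ed\Omega\,fLg\,.
\end{equation}
We take $f$ and $g$ to be smooth until Section \ref{sec:point}.

\subsection{The H-diagram}

In flat space the amplitude at impact parameter $b$ is written as $e^{2i\delta}$. Let $z$ be a complex coordinate on the transverse plane, and let $\hat s=2s$ be the usual Mandelstam variable. The two shocks have profiles $a_0(z)=-\frac1{2\pi}\log|z|^2$ and $\bar a_0(z)=a_0(b-z)$, up to constants. The imaginary part of the H-diagram is given in equations (2.10), (2.13) and (2.15) of \cite{ACV07}:
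\begin{equation}\label{eq:ACV}
\im\delta=4\pi^2G_N^3\hat s^2\,Y\!\int\ed^2z\,|h_0|^2\,,\qquad
\nabla_\perp^2h_0=8\big(\p^2a_0\,\bar\p^2\bar a_0-\p\bar\p a_0\,\p\bar\p\bar a_0\big)\,.
\end{equation}
The factor $Y\simeq\log\hat s$ is the range of rapidities open to the emitted graviton. The integral diverges logarithmically at large $|z|$, because of soft bremsstrahlung. We will use \eqref{eq:ACV} only as a check.

\section{Colliding shockwaves on the horizon}\label{sec:collision}

The two shocks cross at the bifurcation sphere and divide spacetime into four regions. The past region and the two side regions are exactly Schwarzschild. Only the future wedge is unknown. Our strategy is to compare this wedge with a suitably placed wedge of the unperturbed black hole.

\subsection{The geometry of a displaced sphere}\label{sec:sphere}

Consider, in the metric \eqref{eq:metric}, the surface
\begin{equation}
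\cS[f,g]:\qquad x=g(\Omega)\,,\qquad y=f(\Omega)\,,
\end{equation}
with tangent vectors $e_A=\p_A+g_A\p_x+f_A\p_y$. In this subsection we keep terms of order $1$, $f$, $g$ and $fg$. Near the bifurcation sphere we have $r^2=R^2-xy+\dots$ and $A=1+xy/R^2+\dots$. The Christoffel symbols that we need are therefore
\begin{equation}\label{eq:christoffel}
\Gamma^y_{yy}=\frac x{R^2}\,,\qquad\Gamma^A_{By}=-\frac x{2R^2}\,\delta^A_B\,,\qquad\Gamma^y_{AB}=-\frac y2\,\Omega_{AB}\,,
\end{equation}
together with those obtained by exchanging $x$ and $y$. The induced metric is
\begin{equation}\label{eq:qprime}
q_{AB}=(R^2-fg)\,\Omega_{AB}-f_Ag_B-f_Bg_A\,.
\end{equation}
We normalise the two null normals by $l^y=1$ and $l\cdot n=-1$, which gives
\begin{equation}
l=\p_y+R^{-2}g^A\p_A\,,\qquad n=\big(1+O(fg)\big)\p_x+R^{-2}f^A\p_A\,.
\end{equation}
Writing $\Nab$ for the spacetime connection, we find from \eqref{eq:christoffel} that
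\begin{equation}\label{eq:nablal}
R^2\,\Nab_{e_A}l=\Big(g_A{}^B-\frac12g\,\delta_A^B\Big)\p_B+\Big(gf_A-\frac12fg_A\Big)\p_y\,.
\end{equation}
The connection on the normal bundle, $\omega_A:=-n\cdot\Nab_{e_A}l$, follows by contraction:
\begin{equation}\label{eq:omegaprime}
\omega_A=-\frac1{R^2}\Big(f^Bg_{AB}+2fg_A-\frac32\nabla_A(fg)\Big)\,.
\end{equation}

If either profile vanishes, the surface is a cut of a horizon. In that case $q_{AB}=R^2\Omega_{AB}$ and $\omega_A=0$ exactly, because the horizon generator is covariantly constant along the horizon. We also read off from \eqref{eq:nablal} that the expansion of $l$ is $-Lg/R^2$. A congruence that crosses the outgoing shell must acquire the expansion $-\kappa^2\Pout/R^2$ by the Raychaudhuri equation, and this reproduces \eqref{eq:shock}.

\subsection{The collision as a characteristic problem}\label{sec:data}

Let $\cS$ be the sphere on which the shocks cross. Let $\cN_1$ and $\cN_2$ be the histories of the ingoing and the outgoing shock after the crossing. These null hypersurfaces bound the future wedge.

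Across a null shell the induced metric is continuous. The surface pressure is proportional to the jump in the acceleration of the generators, and the surface current to the jump in $\omega_A$ \cite{BI}. Both vanish for null dust. We assume that the shells interact only through gravity, and that the metric is continuous at $\cS$, so that there is no conical defect. These are the conditions behind the Dray--'t~Hooft--Redmount relation \cite{DtH2,Redmount,BIP}. They supply the following data for the wedge.
\begin{enumerate}
\item[(i)] The hypersurface $\cN_1$ borders the side region behind the outgoing shock. Seen from that region, it is the null hypersurface that leaves $\cS[0,g]$ along $l$. This fixes its induced metric as a function of the affine parameter.
\item[(ii)] In the same way, $\cN_2$ carries the induced metric of the null hypersurface that leaves $\cS[f,0]$ along $n$.
\item[(iii)] On $\cS$ itself, the generators obey $l\cdot n=-1$, and
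\begin{equation}\label{eq:corner}
q_{AB}=R^2\Omega_{AB}\,,\qquad\omega_A=0\,.
\end{equation}
\end{enumerate}
The metrics in (i) and (ii) come from vacuum regions, so they satisfy the Raychaudhuri constraint. By Rendall's theorem \cite{Rendall}, such data determine a smooth vacuum metric $\bar{\mathsf g}$ in the wedge near $\cS$, uniquely up to isometry. As usual for hyperbolic equations, the solution depends smoothly on parameters in the data.

We fix the coordinates $(\bar x,\bar y,\theta^A)$ in the wedge as follows. The level sets of $\bar x$ and $\bar y$ are null. On $\cN_1$ we have $\bar x=0$, and $\bar y$ is the affine parameter measured from $\cS$. On $\cN_2$ the roles are exchanged. The angles are carried from $\cS$ along the generators of $\cN_2$, and from there along the generators of the level sets of $\bar x$. For $f=g=0$ these are the coordinates of \eqref{eq:metric}.

\subsection{The second order field is static}\label{sec:static}

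For comparison, let $\mathsf g'$ be the exact Schwarzschild metric in the future wedge of $\cS[f,g]$, written in coordinates constructed in the same way. We replace $(f,g)$ by $(\epsilon_1f,\epsilon_2g)$ to keep track of orders.

If $\epsilon_1=0$ or $\epsilon_2=0$, then $\bar{\mathsf g}$ and $\mathsf g'$ have the same data, and so they coincide. Therefore
\begin{equation}\label{eq:defh}
\bar{\mathsf g}-\mathsf g'=\epsilon_1\epsilon_2\big(h+O(\epsilon_1,\epsilon_2)\big)
\end{equation}
for a tensor $h$ that is smooth up to the boundary of the wedge. It has three properties.

First, both metrics are Ricci flat, and both reduce to \eqref{eq:metric} at $\epsilon_1=\epsilon_2=0$. Subtracting their field equations shows that $h$ solves the \emph{homogeneous} linearised Einstein equations on Schwarzschild. The quadratic source that one usually meets at second order has been absorbed into $\mathsf g'$.

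Second, a boost of the background maps $\cS[f,g]$ to $\cS[f/a,ag]$, and rescales the two affine parameters. It thus maps the data for $(\epsilon_1,\epsilon_2)$ to the data for $(\epsilon_1/a,a\epsilon_2)$, in both problems. By uniqueness, each metric at $(\epsilon_1,\epsilon_2)$ is the pull-back of the same metric at $(\epsilon_1/a,a\epsilon_2)$ under $(\bar x,\bar y)\to(a\bar x,\bar y/a)$. The product $\epsilon_1\epsilon_2$ does not change, so $h$ is invariant under boosts. In other words, it is independent of Schwarzschild time.

Third, the changes that $h$ makes to the metric and to the normal connection of the corner are known. They are the differences between \eqref{eq:corner} and the values \eqref{eq:qprime} and \eqref{eq:omegaprime}:
\begin{equation}\label{eq:mismatch}
h_{AB}\big|_{\cS}=fg\,\Omega_{AB}+f_Ag_B+f_Bg_A\,,\qquad
\delta\omega_A=\frac1{R^2}\Big(f^Bg_{AB}+2fg_A-\frac32\nabla_A(fg)\Big)\,.
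\end{equation}
These properties determine the solution completely, as we now show. From here on we drop the bars on the coordinates and set $\epsilon_1=\epsilon_2=1$.

\section{The emission vertex on the horizon}\label{sec:vertex}

\subsection{The invariant content of the corner data}

The data \eqref{eq:mismatch} change under diffeomorphisms of the sphere and under rescalings of the normals. The perturbation of the Gauss curvature and the curl of $\delta\omega_A$ do not, since the background sphere has constant curvature and a flat normal bundle. We normalise them as
\begin{equation}\label{eq:EBdef}
\cE:=\frac12\Big(\nabla^A\nabla^Bh_{AB}-(\Delta+1)\,\Omega^{AB}h_{AB}\Big)\,,\qquad
\cB:=R^2\,\epsilon^{AB}\nabla_A\delta\omega_B\,,
\end{equation}
so that the Gauss curvature changes by $\cE/R^4$. Inserting \eqref{eq:mismatch}, we find in Appendix \ref{app:sphere} that
\begin{align}
\cE&=\frac12Lf\,Lg-\hat f_{AB}\hat g^{AB}-3f_Ag^A-\frac32fg\,,\label{eq:E}\\
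\cB&=\epsilon^{AB}\hat f_{AC}\,\hat g_B{}^C+3\{f,g\}\,.\label{eq:B}
\end{align}
By \eqref{eq:eth}, the combination $\cV=\cE+i\cB$ is the vertex \eqref{eq:vertex}.

\subsection{The interior field in closed form}

For $\ell\geq2$, a linearised vacuum solution is described by two gauge invariant functions, one for each parity. We use the covariant definitions of Martel and Poisson \cite{MP}. Let $a,b$ run over $x,y$. For each harmonic, expand
\begin{equation}
h_{AB}=r^2\big(K\,\Omega_{AB}Y+G\,Y_{AB}\big)+h_2X_{AB}\,,\qquad h_{aA}=j_aY_A+h_aX_A\,,
\end{equation}
where $Y_{AB}$ is the trace-free Hessian of $Y$, $X_A=-\epsilon_A{}^BY_B$ and $X_{AB}=\nabla_{(A}X_{B)}$. The two functions $\Psi^\pm$ are defined in equations (4.23) and (5.13) of \cite{MP}. In vacuum they obey the Zerilli and Regge--Wheeler equations,
\begin{equation}\label{eq:master}
\Big(-\frac2A\,\p_x\p_y-V^\pm_\ell(r)\Big)\Psi^\pm_{\ell m}=0\,,\qquad V_\ell^-=\frac\Lambda{r^2}-\frac{3R}{r^3}\,,
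\end{equation}
with $V_\ell^+$ given in equation (4.26) of \cite{MP}. On the bifurcation sphere the gradient of $r$ vanishes, and the definitions reduce to
\begin{equation}\label{eq:PsiB}
\Psi^+=\frac{2R}\Lambda\Big(K+\frac\Lambda2G\Big)\,,\qquad
\Psi^-=\frac{2R}{\Lambda-2}\big(\p_yh_x-\p_xh_y\big)\,.
\end{equation}
The overall sign of $\Psi^-$ is a choice of orientation.

We now express these through the corner data. Using $\nabla^A\nabla^BY_{AB}=\frac12D_\ell Y$ and $\nabla^A\nabla^BX_{AB}=0$ in \eqref{eq:EBdef} gives
\begin{equation}
\cE_{\ell m}=\frac{R^2}2(\Lambda-2)\Big(K+\frac\Lambda2G\Big)\,.
\end{equation}
The bifurcation sphere has no extrinsic curvature. Up to a gradient, the variation of $\omega_A$ therefore comes from the Christoffel symbol alone, and equals $\frac12(\p_xh_{yA}-\p_yh_{xA})$. Since $\epsilon^{AB}\nabla_AX_B=-\Lambda Y$, we obtain
\begin{equation}
\cB_{\ell m}=\frac{R^2}2\Lambda\,\big(\p_yh_x-\p_xh_y\big)\,.
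\end{equation}
Comparison with \eqref{eq:PsiB} shows that $\Psi^+$ and $\Psi^-$ take the values $4\cE_{\ell m}/(RD_\ell)$ and $4\cB_{\ell m}/(RD_\ell)$ at the corner.

By Section \ref{sec:static}, the functions $\Psi^\pm$ are boost invariant and smooth. They depend on $r$ alone, and \eqref{eq:master} becomes $(F\Psi')'=V\Psi$ with $F=1-R/r$. This equation has a regular singular point at $r=R$ with both exponents zero. Only one solution is free of a logarithm there. We conclude that the field in the future wedge is
\begin{equation}\label{eq:solution}
\Psi^+_{\ell m}=\frac{4\,\cE_{\ell m}}{RD_\ell}\,\psi^+_\ell(r)\,,\qquad
\Psi^-_{\ell m}=\frac{4\,\cB_{\ell m}}{RD_\ell}\,\psi^-_\ell(r)\,,
\end{equation}
where $\psi^\pm_\ell$ are the regular static solutions with $\psi_\ell^\pm(R)=1$. Explicitly,
\begin{align}
\psi^-_\ell&=\frac{r^3}{R^3}\;{}_2F_1\Big(2-\ell,\,\ell+3;\,1;\,1-\frac rR\Big)\,,\\
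\psi^+_\ell&=\psi^-_\ell+\frac{6RF}{D_\ell}\bigg(\frac{\ed\psi^-_\ell}{\ed r}+\frac{3R\,\psi^-_\ell}{r\big((\Lambda-2)r+3R\big)}\bigg)\,.
\end{align}
The first is a polynomial, and the second is its Chandrasekhar transform at zero frequency \cite{Chandra}. They extend the solution from a neighbourhood of the corner to the whole interior. These are the radial functions of a static tidal field. The collision thus leaves behind the interior of a tidally deformed black hole.

\subsection{The lowest multipoles carry only charges}

There is a second form of the vertex, which will be useful for point particles. Let $\rho:=Lg=\kappa^2\Pout$. Then $(\Delta+2)g=3g-\rho$, and the Leibniz rule with \eqref{eq:eth} gives
\begin{equation}
\eth^2\big(f\,\ethb^2g\big)=\eth^2f\,\ethb^2g+6\,\eth f\,\ethb g+3fg-2\,\eth f\,\ethb\rho-f(\Delta+3)\rho\,.
\end{equation}
The first three terms on the right are those that appear in \eqref{eq:vertex}. Eliminating them, and expanding $\Delta(f\rho)$ to collect the rest, we find
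\begin{equation}\label{eq:vertex2}
2\cV=-\eth^2\big(f\,\ethb^2g\big)-(\Delta+2)(f\rho)+2i\{f,\rho\}\,.
\end{equation}

The first term has no components with $\ell\leq1$, and the second has none with $\ell=1$. The even dipole of the vertex therefore vanishes. The monopole and the odd dipole do not radiate, but they change the mass and the spin of the interior. From \eqref{eq:mismatch} and \eqref{eq:vertex2} we find
\begin{equation}\label{eq:charges}
\delta(\mathrm{Area})=\int\ed\Omega\,\big(fg+f_Ag^A\big)=\kappa^2\chi_0\,,\qquad
\frac{R^2}{\kappa^2}\int\ed\Omega\;\xi^A\delta\omega_A=\int\ed\Omega\;\Pin\,\xi^Ag_A\,,
\end{equation}
for any rotation $\xi^A$ of the sphere. The left side of the second equation is, up to orientation, the angular momentum of the interior. The right side is the derivative of $\chi_0$ under a relative rotation of the two distributions, which is the angular momentum exchanged in the ladder. Their agreement tests the curvature terms in the vertex, which a comparison with flat space cannot do.

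\subsection{The vertex in partial waves}

Let $f$ and $g$ be eigenfunctions of $-\Delta$ with eigenvalues $\Lambda_1$ and $\Lambda_2$, and define $d:=\frac12(\Lambda_1+\Lambda_2-\Lambda)$. We show in Appendix \ref{app:sphere} that
\begin{equation}\label{eq:partial}
\cE_{\ell m}=\Big(\Lambda_1\Lambda_2-d(d+1)+\frac{\Lambda-2}2\Big)\,(fg)_{\ell m}\,,\qquad
\cB_{\ell m}=(d+2)\,\{f,g\}_{\ell m}\,.
\end{equation}
The general case follows by bilinearity.

This form shows that radiation is almost unavoidable. Suppose that $f$ and $g$ are non-zero and contain finitely many partial waves, the highest being $\ell_1$ and $\ell_2$. At $\ell=\ell_1+\ell_2$ we have $d=-\ell_1\ell_2$, and the coefficient in $\cE_{\ell m}$ equals
\begin{equation}
(\ell+2)\Big(\ell_1\ell_2+\frac{\ell-1}2\Big)\,,
\end{equation}
which is positive for $\ell\geq2$. The product $fg$ has a non-zero component at this $\ell$. Indeed, that component is the product of two non-zero harmonic polynomials modulo $X^2+Y^2+Z^2$, and this quadric is irreducible. Such a collision therefore radiates if and only if $\ell_1+\ell_2\geq2$.

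\section{Scattering amplitudes beyond the ladder}\label{sec:amplitudes}

\subsection{The spectrum of emitted gravitons}

The functions $\Psi^\pm$ are the canonical variables of the linearised theory \cite{Moncrief}. To normalise them, recall that a wave at null infinity has $h_{AB}=r(\Psi^+Y_{AB}+\Psi^-X_{AB})$, and that both tensor harmonics have squared norm $D_\ell/2$ \cite{MP}. The Lagrangian of a transverse traceless wave is $-(\p h)^2/(8\kappa^2)$. Each of the fields
\begin{equation}
\phi^\pm_{\ell m}:=\frac1\kappa\sqrt{\frac{D_\ell}8}\;\Psi^\pm_{\ell m}
\end{equation}
is thus a canonically normalised real scalar in two dimensions.

As in flat space, the tree-level amplitude to emit a graviton is the overlap of its mode function with the source of the classical field \cite{ACV07,RV,Review}. We therefore need that field everywhere. At order $fg$ it vanishes in the three Schwarzschild regions, and is given by \eqref{eq:solution} in the wedge. It has no part concentrated on the shocks. Such a part would be a sum of terms $c_j(y)\,\delta^{(j)}(x)$ on $\cN_1$, and boost invariance would require $c_j\propto y^{-j-1}$, whereas the data are smooth at $y=0$. The same holds on $\cN_2$. Terms in the field that are concentrated at the corner do not reach later times, and drop out of on-shell amplitudes.

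The field is therefore \eqref{eq:solution} multiplied by $\Theta(x)\Theta(y)$. When the wave operator acts on this product, the terms with a single delta function vanish, because $\psi^\pm_\ell$ is constant along both horizons. What remains is
\begin{equation}\label{eq:source}
\Big(\frac2A\,\p_x\p_y+V^\pm_\ell\Big)\phi^\pm_{\ell m}=J^\pm_{\ell m}\,\delta(x)\delta(y)\,,\qquad
\big(J^+_{\ell m},\,J^-_{\ell m}\big)=\frac1{\kappa R}\sqrt{\frac8{D_\ell}}\;\big(\cE_{\ell m},\,\cB_{\ell m}\big)\,.
\end{equation}
This is the sense in which $\cV$ is a vertex. It comes from the full non-linear equations, so it includes both the fusion of the two shocks and the emission from the deflected matter.

We take the gravitons to start in the Hartle--Hawking state. On the horizon $x=0$, this is the vacuum with respect to the affine parameter $y$ \cite{KW}. The modes that cross this horizon are, on it,
\begin{equation}
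u_k(0,y)=\frac{e^{-iky}}{\sqrt{4\pi k}}\,,\qquad k>0\,.
\end{equation}
The remaining modes have their data at null infinity and vanish on $x=0$, so they do not couple to the source \eqref{eq:source}. We do not need the mode functions anywhere else, which is why no near-horizon approximation enters. A free field driven by a classical source ends in a coherent state. Its amplitudes here are $\alpha_k=iJ\,\bar u_k(0,0)=iJ/\sqrt{4\pi k}$. Summing $|\alpha_k|^2$ over parities and partial waves gives the mean number of gravitons,
\begin{equation}\label{eq:spectrum}
k\frac{\ed N}{\ed k}=\frac2{\pi\kappa^2R^2}\sum_{\ell\geq2}\sum_m\frac{|\cV_{\ell m}|^2}{D_\ell}\,.
\end{equation}
A boost shifts $\log k$ by a constant, so $\log k$ is the rapidity of the graviton. The rapidity spectrum is flat.

\subsection{The absorptive part}

The spectrum \eqref{eq:spectrum} is exact at this order for sharp shocks. Shocks made of particles with momenta $\pin$ and $\pout$ can only emit gravitons that carry less than these momenta. Near the corner, a mode behaves as $e^{-iky-i\tilde kx}$ with $2k\tilde k=V^\pm_\ell(R)\sim\Lambda/R^2$. The conditions $k\lesssim\pout$ and $\tilde k\lesssim\pin$ leave a rapidity interval of length
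\begin{equation}\label{eq:Y}
Y=\log(sR^2)+O(1)\,.
\end{equation}
The constant depends on $\ell$ and on the wave packets. Equivalently, one may smear the delta functions in \eqref{eq:source} over widths $1/\pin$ and $1/\pout$. Then $N$ is the two-point function of $\phi$ integrated twice against the source, and \eqref{eq:Y} is its logarithmic singularity at short distances. The interval is long precisely in the regime $\sqrt s\gg\gamma M_{Pl}$ of \cite{GG}.

The probability that no graviton is emitted is $e^{-N}$. Writing the elastic amplitude as $e^{i\chi}$, we have $\im\chi=N/2$. Equations \eqref{eq:spectrum} and \eqref{eq:Y} then give the result \eqref{eq:main}.

As an example, take the outgoing distribution to be an $s$-wave, in analogy with the restriction made in \cite{GG}. In \eqref{eq:partial} we then have $\Lambda_2=0$ and $d=0$, so that $\cV_{\ell m}=\frac12(\Lambda-2)f_{\ell m}\,g$. This yields
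\begin{equation}\label{eq:swave}
\im\chi=\frac{\gamma^2}{16\pi^2}\log(sR^2)\sum_{\ell\geq2}\sum_m\frac{(\ell-1)(\ell+2)}{\ell(\ell+1)}\bigg(\frac{\kappa^2\Pin_{\ell m}\Pout_{00}}{\ell^2+\ell+1}\bigg)^2\,.
\end{equation}
The absorption is of the size of the squared eikonal phase, multiplied by $\gamma^2\log(sR^2)$.

\subsection{Point particles}\label{sec:point}

Define a field $\sigma$ of spin weight $-2$ by requiring $\eth^2\sigma$ to equal the part of $-2\cV$ with $\ell\geq2$. Then
\begin{equation}\label{eq:norm}
\sum_{\ell\geq2}\sum_m\frac{|\cV_{\ell m}|^2}{D_\ell}=\frac14\int\ed\Omega\,|\sigma|^2\,.
\end{equation}
Since $\eth^2\ethb^2=\Delta(\Delta+2)$ on scalars, the form \eqref{eq:vertex2} of the vertex can be integrated at once:
\begin{equation}\label{eq:sigma}
\sigma=f\,\ethb^2g+\ethb^2\frac1\Delta(f\rho)-2i\,\ethb^2\frac1{\Delta(\Delta+2)}\{f,\rho\}\,.
\end{equation}
The inverse operators act on $\ell\geq2$.

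The profile of a point particle is proportional to the Green function of $L$ \cite{DtH},
\begin{equation}\label{eq:green}
\cG(\theta)=\frac{P_\nu(-\cos\theta)}{4\cosh(\sqrt3\pi/2)}\,,\qquad\nu=-\frac12+\frac{i\sqrt3}2\,,
\end{equation}
which behaves as $-\frac1{2\pi}\log\theta$ at small angles. Put the outgoing particle at the north pole, and the ingoing one at $(\theta,\varphi)=(\beta,0)$. Let $\theta_1$ be the angular distance from the ingoing particle. We evaluate \eqref{eq:sigma} in Appendix \ref{app:point}, and find $\sigma=\kappa^4s\,\hat\sigma$ with
\begin{equation}\label{eq:sigmapoint}
\hat\sigma=\cG(\theta_1)\,\cG_2(\theta)-\frac{\cG(\beta)}{4\pi}\cot^2\frac\theta2
+\frac{\cG'(\beta)}{2\pi}\cot\frac\theta2\,\Big(\cos\varphi-i\sin^2\frac\theta2\,\sin\varphi\Big)\,,
\end{equation}
where $\cG_2:=\cG''-\cot\theta\,\cG'$. Inserting \eqref{eq:norm} in \eqref{eq:main} gives \eqref{eq:mainpoint}, with
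\begin{equation}
W(\beta)=\int\ed\Omega\,|\hat\sigma|^2\,.
\end{equation}

\paragraph{Finiteness} Near the north pole, $\cG_2=1/(\pi\theta^2)+O(1)$ and $\cG(\theta_1)=\cG(\beta)-\cG'(\beta)\,\theta\cos\varphi+O(\theta^2)$. The second and third terms of \eqref{eq:sigmapoint} cancel the resulting double and simple poles, so $\hat\sigma$ is bounded there. Its only singularity is the logarithm at $\theta_1=0$, which is square integrable. Hence $W(\beta)$ is finite for $\beta>0$. Since $\sigma$ is bilinear in the two distributions, smearing the particles averages \eqref{eq:sigmapoint} over their positions. The point-particle result is therefore the limit of the smooth one.

\paragraph{Positivity} We have $P_\nu(-\cos\theta)={}_2F_1(-\nu,\nu+1;1;\cos^2\frac\theta2)$, and the first two parameters are complex conjugates. So $\cG$ is a power series in $1+\cos\theta$ with positive coefficients. It follows that
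\begin{equation}
\frac{\cG_2}{\sin^2\theta}=\frac{\ed^2\cG}{\ed(\cos\theta)^2}>0\,,\qquad0<\theta\leq\pi\,.
\end{equation}
The first term of $\hat\sigma/\sin^2\theta$ then diverges logarithmically at the ingoing particle. The other terms are bounded there, also for $\beta=\pi$, where $\cG'(\pi)=0$. Hence $\hat\sigma$ does not vanish identically, and $W(\beta)>0$. There is no separation at which the scattering of two particles is purely elastic.

\subsection{The flat space limit and its infrared cutoff}

On scales much smaller than $R$, only the terms with four derivatives survive in \eqref{eq:vertex}, and $\eth\to2R\bar\p$. The profiles become $f=\frac12\kappa^2\pin a_0$ and $g=\frac12\kappa^2\pout\bar a_0$. Comparing with \eqref{eq:ACV}, we see that $\cV\to-\frac14\kappa^4sR^4\,\nabla^2_\perp h_0^*$. With $D_\ell\to\Lambda^2$, equation \eqref{eq:main} becomes
\begin{equation}
\im\chi\to\frac{\kappa^6s^2}{16\pi}\,Y\!\int\ed^2z\,|h_0|^2=8\pi^2G_N^3\hat s^2\,Y\!\int\ed^2z\,|h_0|^2\,.
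\end{equation}
This is $2\im\delta$ as given in \eqref{eq:ACV}, as it should be.

The flat integral is divergent, but $W$ is not. In Appendix \ref{app:point} we show that
\begin{equation}\label{eq:Wsmall}
W(\beta)=\frac1{4\pi^3\beta^2}\Big(\log\frac2\beta-\frac5{12}+o(1)\Big)\,,\qquad\beta\to0\,.
\end{equation}
In terms of the impact parameter $b=R\beta\ll R$, the absorption per unit rapidity is therefore
\begin{equation}\label{eq:small}
\frac{\ed\,\im\chi}{\ed Y}\simeq\frac{8G_N^3\hat s^2}{\pi b^2}\Big(\log\frac{2R}b-\frac5{12}\Big)\,.
\end{equation}
It was observed in \cite{GG} that the horizon regulates the Coulomb phase of the ladder. We see that it also regulates the bremsstrahlung, since there are no radiative modes below $\ell=2$.

\section{Discussion and conclusions}\label{sec:discussion}

We have obtained the gravitational field produced at second order by two shockwaves that collide on a Schwarzschild horizon, for arbitrary profiles. This field determines the graviton emission vertex \eqref{eq:vertex}, the spectrum \eqref{eq:spectrum}, and the leading absorptive correction \eqref{eq:main} to the black hole eikonal. The vertex couples two shocks to a graviton with transverse components. It is therefore consistent with the vanishing of the purely longitudinal cubic coupling found in \cite{Dutta}.

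\paragraph{The extent of the black hole eikonal phase} For particles at a separation of order $R$, we have $\chi_0\sim\kappa^2s$ and $\im\chi\sim\gamma^2\chi_0^2\,Y$. The absorption reaches order one when $\chi_0\sim1/\gamma$. Up to logarithms, the amplitude is thus a pure phase only in the window
\begin{equation}\label{eq:window}
\gamma M_{Pl}\ll\sqrt s\ll\frac{M_{Pl}}{\sqrt\gamma}\sim\sqrt{M_{Pl}M_{BH}}\,.
\end{equation}
At the upper end, the expansion parameter of the classical solution is $fg/R^2\sim\gamma$, which is still small. Power counting suggests that terms of order $f^2g$ and $fg^2$ correct the spectrum by factors of $kf$ and $g/(kR^2)$. For $\kappa^2s\gg1$ we therefore expect the flat part of the spectrum to narrow to $Y\simeq\log(R^2/fg)$. We have not derived this replacement. It would affect only the logarithm, and not the power in \eqref{eq:window}.

\paragraph{Unitarity and decoherence} The full evolution remains unitary, but the ladder S-matrix of the matter alone is no longer the whole of it. Two configurations with vertices $\cV$ and $\cV'$ leave the gravitons in different coherent states. The modulus of their overlap is $e^{-N/2}$, with $N$ computed from $\cV-\cV'$ in \eqref{eq:spectrum}. If the gravitons are not observed, a superposition of the two configurations loses coherence by this factor. The mechanism is that of Danielson, Satishchandran and Wald \cite{DSW}, who showed that a permanent change of the horizon geometry carries a number of soft gravitons that grows with time. In the present case the change is caused by the scattering itself. At this order the classical field \eqref{eq:solution} lies entirely in the interior, so an account of information recovery based on horizon scattering has to keep track of it.

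\paragraph{Scrambling} For perturbations separated by a Schwarzschild time $t$, the energy grows as $sR^2\sim e^{t/2R}$, and so $Y\simeq t/2R$. At the scrambling time $\chi_0\sim1$ and $\im\chi\sim\gamma^2\log(1/\gamma)$. This supports the estimate in \cite{SS} that inelastic effects are small at that time, and supplies the coefficient for a Schwarzschild black hole.

\paragraph{Limitations} The shocks were modelled as shells of null dust. The emitted gravitons were treated as free, and the exponentiation of the emission probability relies on this. The ends of the rapidity interval were located only to logarithmic accuracy. In flat space, analyticity relates the logarithm in $\im\delta$ to a real correction of order $G_N^3$ \cite{ACV90}. On the horizon, that correction would require a definition of the outgoing matter states beyond leading order, which we have not attempted.

\paragraph{Outlook} The comparison in Section \ref{sec:static} uses little more than a bifurcate Killing horizon, and we expect it to apply to rotating black holes and to cosmological horizons. The next step in the expansion is the rescattering of the emitted graviton. In flat space it has been resummed in \cite{GV,CCCV}, where the emission amplitude takes a subtracted form like that of \eqref{eq:inner} below. A similar resummation on the horizon would settle the width of the spectrum for $\kappa^2s\gg1$.

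\appendix

\section{Calculations on the sphere}\label{app:sphere}

\subsection{The even and odd parts of the vertex}

On the unit sphere $\nabla^B\nabla_Bf_A=\nabla_A(\Delta+1)f$. This gives
\begin{align}
\Delta(f_Ag^A)&=2f_{AB}g^{AB}+f^A\nabla_A\Delta g+g^A\nabla_A\Delta f+2f_Ag^A\,,\label{eq:bochner}\\
\Delta\{f,g\}&=2\,\epsilon^{AB}\hat f_{AC}\,\hat g_B{}^C+\{f,\Delta g\}+\{\Delta f,g\}+2\{f,g\}\,.\label{eq:bochnerodd}
\end{align}
The term $fg\,\Omega_{AB}$ in \eqref{eq:mismatch} contributes $-(\Delta+2)(fg)$ to $2\cE$. The term $t_{AB}=f_Ag_B+f_Bg_A$ has trace $2f_Ag^A$, and divergence
\begin{equation}
\nabla^Bt_{AB}=\nabla_A(f_Bg^B)+f_A\Delta g+g_A\Delta f\,.
\end{equation}
Taking a second divergence and using \eqref{eq:bochner}, we find that it contributes $2\Delta f\Delta g-2f_{AB}g^{AB}-4f_Ag^A$. The sum is
\begin{equation}\label{eq:Eexpanded}
\cE=\Delta f\Delta g-f_{AB}g^{AB}-3f_Ag^A-\frac12\big(f\Delta g+g\Delta f\big)-fg\,.
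\end{equation}
With $f_{AB}g^{AB}=\hat f_{AB}\hat g^{AB}+\frac12\Delta f\Delta g$, this is \eqref{eq:E}.

For the odd part, the Ricci identity gives $\epsilon^{CA}\nabla_C\nabla_Ag_B=\epsilon_{BD}\,g^D$. Therefore
\begin{equation}
\epsilon^{CA}\nabla_C\big(f^Bg_{AB}\big)=\epsilon^{CA}\hat f_{CB}\,\hat g_A{}^B+\{f,g\}\,,\qquad
\epsilon^{CA}\nabla_C\big(2fg_A\big)=2\{f,g\}\,.
\end{equation}
The gradient in \eqref{eq:mismatch} has no curl, and the sum is \eqref{eq:B}.

\subsection{Projection onto partial waves}

Let $f$ and $g$ be eigenfunctions, and project onto $Y_{\ell m}$. The identity $2f_Ag^A=\Delta(fg)-f\Delta g-g\Delta f$ replaces $f_Ag^A$ by $d\,fg$. Equation \eqref{eq:bochner} then replaces $f_{AB}g^{AB}$ by $d(d-1)fg$. Inserting these in \eqref{eq:Eexpanded}, with $\frac12(\Lambda_1+\Lambda_2)=d+\frac12\Lambda$, gives the first formula in \eqref{eq:partial}. Similarly, \eqref{eq:bochnerodd} replaces $\epsilon^{AB}\hat f_{AC}\,\hat g_B{}^C$ by $(d-1)\{f,g\}$, which gives the second.

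\section{Point sources}\label{app:point}

\subsection{The emission amplitude}

Let $w$ be the cosine of the angle between $\Omega$ and $\Omega'$. Up to harmonics with $\ell\leq1$, the kernels of $1/\Delta$ and $1/(\Delta(\Delta+2))$ are
\begin{equation}
K_1=\frac1{4\pi}\log(1-w)\,,\qquad K_2=\frac1{8\pi}(1-w)\log(1-w)\,.
\end{equation}
Indeed, $\Delta K_1=\delta-\frac1{4\pi}$ and $(\Delta+2)K_2=K_1+\frac1{8\pi}(1+3w)$. Since $\ethb^2w=0$, any function of $w$ obeys $\ethb^2K=K''(w)(\ethb w)^2$.

We strip off the factor $\kappa^4s$, so that $f=\cG(\theta_1)$, $g=\cG(\theta)$, and $\rho$ is a delta function at the north pole. The first term of \eqref{eq:sigma} is $\cG(\theta_1)\cG_2(\theta)$. The second is
\begin{equation}
\cG(\beta)\,\ethb^2K_1=-\frac{\cG(\beta)}{4\pi}\cot^2\frac\theta2\,.
\end{equation}
After an integration by parts, the third is $2i\,\epsilon^{AB}f_A\nabla'_B\,\ethb^2K_2$, with $\Omega'$ at the pole. The gradient of $f$ there has the single component $-\cG'(\beta)$, along $\varphi=0$. We therefore need the derivative with respect to $\Omega'$ along $\varphi=\pi/2$. Setting $w=\cos\theta+\eta\sin\theta\sin\varphi$, we find
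\begin{equation}
\frac{\p}{\p\eta}\,\frac{(\ethb w)^2}{8\pi(1-w)}\bigg|_{\eta=0}
=\frac1{8\pi}\cot\frac\theta2\,\Big(2i\cos\varphi+(1-\cos\theta)\sin\varphi\Big)\,.
\end{equation}
Multiplying by $-2i\cG'(\beta)$ gives the last term of \eqref{eq:sigmapoint}.

\subsection{Small separations}

We split the integral for $W$ at $\theta_0=\sqrt\beta$. For $\theta<\theta_0$, set $\zeta=(\theta/\beta)e^{i\varphi}$. Up to terms that contribute $o(\beta^{-2})$ to $W$,
\begin{equation}\label{eq:inner}
\hat\sigma=-\frac{\log|1-\zeta|+\operatorname{Re}\zeta}{2\pi^2\beta^2\,|\zeta|^2}\,.
\end{equation}
With $u=|\zeta|$, the numerator has the Fourier series
\begin{equation}
-\sum_{n\geq2}\frac{u^n}n\cos n\varphi\quad(u<1)\,,\qquad
\log u+\Big(u-\frac1u\Big)\cos\varphi-\sum_{n\geq2}\frac{u^{-n}}n\cos n\varphi\quad(u>1)\,.
\end{equation}
We integrate its square against $u^{-3}\ed u\,\ed\varphi$, up to $u=\theta_0/\beta$. As $\beta\to0$, the mode $n=0$ gives $\pi/2$, the mode $n=1$ gives $\pi\big(\log(\theta_0/\beta)-\frac34\big)$, and the higher modes give
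\begin{equation}
\pi\sum_{n\geq2}\frac1{n^2}\Big(\frac1{2n-2}+\frac1{2n+2}\Big)=\pi\sum_{n\geq2}\frac1{n(n^2-1)}=\frac\pi4\,.
\end{equation}
The constants cancel, and the inner region contributes $\log(\theta_0/\beta)/(4\pi^3\beta^2)$.

For $\theta>\theta_0$, the first two terms of \eqref{eq:sigmapoint} are $O(\theta^{-2}\log\beta)$, while the third is $O(\beta^{-1}\theta^{-1})$. Only the square of the third contributes at order $\beta^{-2}$. With $t=\sin^2(\theta/2)$ and $\cG'(\beta)\simeq-1/(2\pi\beta)$, it gives
\begin{equation}
\frac{\cG'(\beta)^2}{2\pi}\int_{\sin^2(\theta_0/2)}^1\ed t\,\frac{(1-t)(1+t^2)}t
=\frac1{4\pi^3\beta^2}\Big(\log\frac2{\theta_0}-\frac5{12}+o(1)\Big)\,.
\end{equation}
The dependence on $\theta_0$ cancels between the two regions, and their sum is \eqref{eq:Wsmall}.

\begin{thebibliography}{99}

\bibitem{DtH} T.~Dray and G.~'t~Hooft, \emph{The gravitational shock wave of a massless particle}, Nucl. Phys. B \textbf{253} (1985) 173.

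\bibitem{tHooft} G.~'t~Hooft, \emph{The scattering matrix approach for the quantum black hole: an overview}, Int. J. Mod. Phys. A \textbf{11} (1996) 4623, arXiv:gr-qc/9607022.

\bibitem{GG} N.~Gaddam and N.~Groenenboom, \emph{Soft graviton exchange and the information paradox}, arXiv:2012.02355.

\bibitem{GGtH} N.~Gaddam, N.~Groenenboom and G.~'t~Hooft, \emph{Quantum gravity on the black hole horizon}, arXiv:2012.02357.

\bibitem{Groenenboom} N.~Groenenboom, \emph{All elastic amplitudes in the (black hole) eikonal phase}, arXiv:2512.09445.

\bibitem{Lipatov} L.~N.~Lipatov, \emph{Graviton reggeization}, Phys. Lett. B \textbf{116} (1982) 411.

\bibitem{ACV90} D.~Amati, M.~Ciafaloni and G.~Veneziano, \emph{Higher order gravitational deflection and soft bremsstrahlung in Planckian energy superstring collisions}, Nucl. Phys. B \textbf{347} (1990) 550.

\bibitem{ACV07} D.~Amati, M.~Ciafaloni and G.~Veneziano, \emph{Towards an S-matrix description of gravitational collapse}, arXiv:0712.1209.

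\bibitem{RV} H.~Raj and R.~Venugopalan, \emph{Universal features of $2\to N$ scattering in QCD and gravity from shockwave collisions}, arXiv:2311.03463.

\bibitem{Alessio} F.~Alessio, V.~Del~Duca, R.~Gonzo and E.~Rosi, \emph{Gravitational amplitudes in the Regge limit: waveforms, shock waves and unitarity cuts}, arXiv:2601.21687.

\bibitem{GG2N} N.~Gaddam and N.~Groenenboom, \emph{$2\to2N$ scattering: Eikonalisation and the Page curve}, arXiv:2110.14673.

\bibitem{Toolbox} N.~Gaddam and N.~Groenenboom, \emph{A toolbox for black hole scattering}, arXiv:2207.11277.

\bibitem{Dutta} A.~Dutta, \emph{The leading-soft cubic graviton self-interaction on the black-hole horizon}, arXiv:2607.21066.

\bibitem{SS} S.~H.~Shenker and D.~Stanford, \emph{Stringy effects in scrambling}, arXiv:1412.6087.

\bibitem{HZ} F.~M.~Haehl and Y.~Zhao, \emph{Collisions of localized shocks and quantum circuits}, arXiv:2202.04661.

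\bibitem{BI} C.~Barrab\`es and W.~Israel, \emph{Thin shells in general relativity and cosmology: the lightlike limit}, Phys. Rev. D \textbf{43} (1991) 1129.

\bibitem{DtH2} T.~Dray and G.~'t~Hooft, \emph{The effect of spherical shells of matter on the Schwarzschild black hole}, Commun. Math. Phys. \textbf{99} (1985) 613.

\bibitem{Redmount} I.~H.~Redmount, \emph{Blue-sheet instability of Schwarzschild wormholes}, Prog. Theor. Phys. \textbf{73} (1985) 1401.

\bibitem{BIP} C.~Barrab\`es, W.~Israel and E.~Poisson, \emph{Collision of light-like shells and mass inflation in rotating black holes}, Class. Quantum Grav. \textbf{7} (1990) L273.

\bibitem{Rendall} A.~D.~Rendall, \emph{Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations}, Proc. R. Soc. Lond. A \textbf{427} (1990) 221.

\bibitem{MP} K.~Martel and E.~Poisson, \emph{Gravitational perturbations of the Schwarzschild spacetime: a practical covariant and gauge-invariant formalism}, Phys. Rev. D \textbf{71} (2005) 104003, arXiv:gr-qc/0502028.

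\bibitem{Chandra} S.~Chandrasekhar, \emph{The Mathematical Theory of Black Holes}, Oxford University Press (1983), Chapter 4.

\bibitem{Moncrief} V.~Moncrief, \emph{Gravitational perturbations of spherically symmetric systems. I. The exterior problem}, Ann. Phys. \textbf{88} (1974) 323.

\bibitem{Review} P.~Di~Vecchia, C.~Heissenberg, R.~Russo and G.~Veneziano, \emph{The gravitational eikonal: from particle, string and brane collisions to black-hole encounters}, arXiv:2306.16488.

\bibitem{KW} B.~S.~Kay and R.~M.~Wald, \emph{Theorems on the uniqueness and thermal properties of stationary, nonsingular, quasifree states on spacetimes with a bifurcate Killing horizon}, Phys. Rep. \textbf{207} (1991) 49.

\bibitem{DSW} D.~L.~Danielson, G.~Satishchandran and R.~M.~Wald, \emph{Black holes decohere quantum superpositions}, arXiv:2205.06279.

\bibitem{GV} A.~Gruzinov and G.~Veneziano, \emph{Gravitational radiation from massless particle collisions}, arXiv:1409.4555.

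\bibitem{CCCV} M.~Ciafaloni, D.~Colferai, F.~Coradeschi and G.~Veneziano, \emph{Unified limiting form of graviton radiation at extreme energies}, arXiv:1512.00281.

\end{thebibliography}

\end{document}
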